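\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cmax}{\mathrm{C}^*_{\max}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Ind}{\operatorname{Ind}}
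\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\nor}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[Semisimplicity and crossed products]{Semisimple operator algebras\\ and their crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group that acts on an operator algebra $\A$. Katsoulis and Ramsey asked for which groups semisimplicity passes between $\A$ and the crossed product. We show that it always passes from the (full or reduced) crossed product to $\A$ if and only if $G$ is compact.

We show that the opposite implication fails for every non-discrete group and, in the case of the full crossed product, for every non-amenable group. It holds for the reduced crossed product by any discrete group that is residually finite or virtually solvable. As a consequence, the two properties are equivalent for all actions of $G$ if and only if $G$ is finite.
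\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper is about the way semisimplicity travels between a non-selfadjoint operator algebra and its crossed products. For $\ca$-algebras there is nothing to ask, since all of them are semisimple. Without the involution the Jacobson radical carries real information, and for semicrossed products it is known to detect recurrence \cite{DKM01,Muh83,Pet84}.

Katsoulis and Ramsey \cite{KatRam19} developed the theory of the crossed product of an arbitrary operator algebra $\A$ by a locally compact group $G$. There are two implications that one may hope for:
\begin{align*}
&(1)\quad \A\rtimes_\alpha G \text{ is semisimple}\ \Longrightarrow\ \A \text{ is semisimple}, &&\text{(``descent'')}\\
&(2)\quad \A \text{ is semisimple}\ \Longrightarrow\ \A\rtimes_\alpha G \text{ is semisimple}. &&\text{(``ascent'')}
\end{align*}
It is shown in \cite[Chapter 6]{KatRam19} that (1) holds for compact abelian groups and fails for $\bbZ$, while (2) holds for discrete abelian groups and fails for $\bbT$. In their list of open problems \cite[Chapter 8]{KatRam19} the authors ask about both implications for $\bbR$, and then about other groups. They later answered the question for $\bbR$ in the negative \cite{KatRam18}, in a study of ordered abelian groups. These results rely on the dual action and on Takai duality, and hence concern abelian groups only.

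Our objective is the question for general locally compact groups. For descent we give a full answer: it holds for all actions of $G$ exactly when $G$ is compact, and this is so for both the full and the reduced crossed product. For ascent we show that $G$ has to be discrete, and for the full crossed product it has to be amenable as well. Conversely, we prove ascent for the reduced crossed product by every discrete group that has a finite subnormal series with abelian or residually finite factors. Thus the problem is settled, for example, for all non-discrete groups, all virtually solvable groups and all finitely generated linear groups. We do not settle ascent for the remaining discrete groups (for the full crossed product, only the amenable ones remain); see the Question at the end.

The counterexamples for $\bbZ$, $\bbT$ and $\bbR$ come from the order of $\bbZ$ or of $\bbR$. A torsion group or a profinite group offers no such order, and we need a substitute. We find it in a variant of Dixon's semisimple Banach algebra with a dense nil subalgebra \cite{Dix77}. Our variant is spanned by the words in which every subword has a unique largest letter. Its semisimplicity comes from the pattern $1,2,1,3,1,2,1,\dots$, an argument that also appears in \cite{Don93,DKM01}. The point we add is that the letters can be labelled, one at a time, so that no non-empty word is neutral. Labelling by group elements breaks descent for every non-compact group. Labelling by irreducible representations breaks ascent for every infinite compact group, and Green's imprimitivity theorem carries this failure to larger groups.

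\subsection*{Structure of the paper}

In Section \ref{definitions} we recall the crossed products, define the algebra of words, and prove that it is semisimple in each of a family of norms.

In Section \ref{descent} we treat descent. For a non-compact group we construct an algebra with a non-zero nilpotent ideal, such that a full corner of the crossed product is a completion of the algebra of words.

In Section \ref{ascent} we treat ascent, first for non-discrete groups and then for discrete ones.

In Section \ref{overview} we collect the results and give an application to fixed point algebras.

\subsection*{Notation}

An operator algebra is a norm closed algebra of Hilbert space operators. We write $\K(H)$ for the compact operators on $H$ and $\otimes$ for the spatial tensor product. The left and right regular representations of $G$ on $L^2(G)$ are denoted by $\lambda$ and $\rho$, and $C_0(G)$ acts on $L^2(G)$ by multiplication.

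The Jacobson radical of a Banach algebra $\B$ is denoted by $\Rad\B$. We use the following facts freely (see \cite{Dal00}).
\begin{enumerate}
\item[(R1)] $\Rad\B$ is a closed ideal, and $x\in\Rad\B$ if and only if $xb$ is quasinilpotent for all $b\in\B$. In particular $x\B x=(0)$ implies $x\in\Rad\B$.
\item[(R2)] If $\B_0$ is a closed subalgebra of $\B$, then $\B_0\cap\Rad\B\subseteq\Rad\B_0$. Equality holds when $\B_0$ is an ideal.
\item[(R3)] A surjective homomorphism maps the radical into the radical.
\end{enumerate}

\section{Definitions}\label{definitions}

A \emph{system} $(\A,G,\alpha)$ consists of an operator algebra $\A$ with a contractive approximate identity, a locally compact group $G$, and a point-norm continuous action $\alpha$ of $G$ by completely isometric automorphisms of $\A$. We recall the following from \cite[Chapter 3]{KatRam19}.

The action extends to the maximal $\ca$-cover $\cmax(\A)$. The \emph{full crossed product} $\A\rtimes_\alpha G$ is the closure of $C_c(G,\A)$ in $\cmax(\A)\rtimes_\alpha G$. The \emph{reduced crossed product} $\A\rtimes^r_\alpha G$ is the closure of $C_c(G,\A)$ in $\C\rtimes^r_\alpha G$, where $\C$ is any $\ca$-algebra with an action of $G$ that contains $\A$ equivariantly and completely isometrically. It does not depend on $\C$. The reduced norm is dominated by the full norm, and the two agree when $G$ is amenable.

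A completely isometric automorphism of $\A$ that commutes with $\alpha$ extends to $\cmax(\A)$, and hence induces isometric automorphisms of both crossed products. We write $u_g$ for the canonical unitary multipliers, so that $u_gau_g^*=\alpha_g(a)$.

\begin{definition}
A locally compact group $G$ satisfies \emph{descent} for the full crossed product if, for every system $(\A,G,\alpha)$, semisimplicity of $\A\rtimes_\alpha G$ implies that of $\A$. It satisfies \emph{ascent} if the converse holds for every system. The same terms are used for the reduced crossed product.
\end{definition}

We now turn to the algebra on which the counterexamples are based.

\begin{definition}
A finite word in the letters $1,2,3,\dots$ is \emph{admissible} if between any two equal letters there is a larger one. We write $W$ for the set of admissible words, the empty word $\emptyset$ included, and $W_k$ for those whose letters are at most $k$.
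\end{definition}

Subwords of admissible words are admissible. We have $W_0=\{\emptyset\}$ and
\begin{equation}\label{eq:words}
W_k=W_{k-1}\sqcup\{ukv: u,v\in W_{k-1}\},
\end{equation}
so every $W_k$ is finite.

Let $H_1,H_2,\dots$ be non-zero finite dimensional Hilbert spaces. For a word $w=k_1\cdots k_m$ put $H_w=H_{k_1}\otimes\cdots\otimes H_{k_m}$, with $H_\emptyset=\bbC$. Let $\cP$ be the algebraic direct sum of the $H_w$, $w\in W$. For $\xi\in H_v$ and $\eta\in H_w$ define
\[
\xi\eta=\begin{cases}\xi\otimes\eta\in H_{vw}&\text{if } vw\in W,\\ 0&\text{otherwise.}\end{cases}
\]
Then $\cP$ is a unital associative algebra. Let $n_k(w)$ be the number of letters of $w$, counted with multiplicity, that exceed $k$. For $z\in\bbT$ the formula $\gamma_{k,z}(\xi)=z^{n_k(w)}\xi$, $\xi\in H_w$, defines an automorphism of $\cP$.

\begin{definition}
An algebra norm on $\cP$ is \emph{regular} if every $\gamma_{k,z}$ is isometric and
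\[
\max_w\nor{\xi_w}_{H_w}\le\Big\Vert\sum_w\xi_w\Big\Vert\le\sum_w\nor{\xi_w}_{H_w}
\]
for all finite sums with $\xi_w\in H_w$.
\end{definition}

\begin{proposition}\label{dixon}
The completion of $\cP$ in a regular norm is semisimple.
\end{proposition}

\begin{proof}
Let $\B$ be the completion. The coordinate maps extend to contractions $Q_w\colon\B\to H_w$, and each $\gamma_k$ extends to a point-norm continuous action of $\bbT$. The map
\[
P_k(x)=\int_\bbT\gamma_{k,z}(x)\,dz
\]
is a contractive projection onto the finite dimensional space $\sum_{w\in W_k}H_w$. We have $P_k(x)\to x$ for all $x\in\B$, since this is true on $\cP$. Also $P_k(\Rad\B)\subseteq\Rad\B$, because the radical is closed and invariant under automorphisms.

Assume that $\Rad\B\neq(0)$. Then for some $k$ it contains a non-zero element $y=\sum_{w\in W_k}\xi_w$. Fix $v\in W_k$ with $\xi_v\neq0$, choose unit vectors $e_j\in H_j$, and let
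\[
b=\sum_{j\ge1}2^{-j}e_{k+j}\in\B.
\]
Let $\nu(i)-1$ be the exponent of $2$ in the integer $i$, and consider the word
\[
w_N=v\,(k+\nu(1))\,v\,(k+\nu(2))\cdots v\,(k+\nu(N)).
\]
It is admissible. Indeed, $v$ is admissible, distinct copies of $v$ are separated by a letter exceeding $k$, and between two integers with the same value of $\nu$ there is one with a larger value.

Expand $(yb)^N$ as an absolutely convergent series. The letters exceeding $k$ mark the ends of the factors $yb$, so exactly one term belongs to $H_{w_N}$. Since $\sum_{i\le N}\nu(i)=\sum_{j\ge0}\lfloor N/2^j\rfloor\le2N$, we obtain
\[
\nor{(yb)^N}\ge\nor{Q_{w_N}\big((yb)^N\big)}=\nor{\xi_v}^N\prod_{i=1}^N2^{-\nu(i)}\ge\big(\nor{\xi_v}/4\big)^N.
\]
Thus $yb$ is not quasinilpotent, which contradicts (R1).
\end{proof}

\begin{example}\label{fock}
Let $\F$ be the Hilbert space direct sum of the $H_w$, $w\in W$, and let $\cP$ act on $\F$ by left multiplication. An element $\xi\in H_v$ maps the mutually orthogonal spaces $H_w$ into mutually orthogonal spaces, so its operator norm is at most $\nor{\xi}_{H_v}$. By applying an element of $\cP$ to $1\in H_\emptyset$ we get the lower estimate in the definition of a regular norm. The $\gamma_{k,z}$ are implemented by diagonal unitaries. Hence the operator norm is regular, and the closure $\D$ of $\cP$ in $\B(\F)$ is a unital semisimple operator algebra. We write $\D_0$ for the closed span of the $H_w$ with $w\neq\emptyset$, which is an ideal of codimension one.
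\end{example}

\section{Passing from the crossed product to the algebra}\label{descent}

We start with compact groups. For abelian groups the next proposition is contained in \cite[Chapter 6]{KatRam19} and \cite{KatRam18}.

\begin{proposition}\label{compact}
Let $(\A,G,\alpha)$ be a system with $G$ compact. Then $C(G,\Rad\A)$ is contained in $\Rad(\A\rtimes_\alpha G)$. Hence $G$ satisfies descent.
\end{proposition}

\begin{proof}
Since $G$ is amenable, we may work in the regular representation. Write $\K=\K(L^2(G))$. A function $f\in C(G,\A)$ acts as the integral operator with the continuous kernel $(s,t)\mapsto\alpha_s^{-1}(f(st^{-1}))$. This kernel is a uniform limit of finite sums of kernels $\phi(s)\psi(t)a$ with $a\in\A$, so $\A\rtimes_\alpha G$ is a closed subalgebra of $\A\otimes\K$. If $f$ takes its values in the $\alpha$-invariant ideal $\Rad\A$, then the elements $a$ can be chosen in $\Rad\A$.

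By (R2) it therefore suffices to show that $a\otimes k\in\Rad(\A\otimes\K)$ when $a\in\Rad\A$ and $k$ has rank one. Let $p$ be the range projection of $k$ and let $y\in\A\otimes\K$. Then $(a\otimes k)y$ has the same spectral radius as $(a\otimes k)y(1\otimes p)$. The latter equals $aa'\otimes p$ for some $a'\in\A$, and so it is quasinilpotent.
\end{proof}

For the rest of this section $G$ is not compact. Fix a relatively compact open neighbourhood $V$ of the identity. Given elements $g_1,g_2,\dots$ of $G$ and a word $w=k_1\cdots k_m$, we write $g_w=g_{k_1}\cdots g_{k_m}$, with $g_\emptyset=e$.

\begin{lemma}\label{labels}
There are $g_1,g_2,\dots\in G$ such that $g_w\notin VV^{-1}$ for every non-empty $w\in W$.
\end{lemma}

\begin{proof}
Suppose that $g_1,\dots,g_{k-1}$ have been chosen. By \eqref{eq:words} we only need $g_k$ to avoid the sets $g_u^{-1}VV^{-1}g_v^{-1}$ for $u,v\in W_{k-1}$. These are finitely many relatively compact sets, so they do not cover $G$.
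\end{proof}

Fix such elements and take $H_k=\bbC$ for all $k$. Then $\cP$ has the basis $W$ and $\F=\ell^2(W)$. Let $s_w\in\B(\F)$ be left multiplication by $w$, with the convention that $s_w=0$ when $w\notin W$. On $\F\otimes L^2(G)$ consider the contractions
\[
m_w=s_w\otimes\lambda_{g_w},
\]
and write $f$ instead of $1\otimes f$ for $f\in C_0(G)$. We have
\begin{equation}\label{eq:m}
m_vm_w=m_{vw},\qquad fm_w=m_w\,(\lambda_{g_w}^*f\lambda_{g_w}).
\end{equation}
Hence
\[
\A=\overline{\operatorname{span}}\{m_wf: w\in W,\ f\in C_0(G)\}
\]
is an operator algebra. A contractive approximate identity of $C_0(G)$ is one for $\A$, and the $m_w$ are multipliers of $\A$. The automorphisms $\alpha_t=\Ad(1\otimes\rho_t)$ fix every $m_w$ and act on $C_0(G)$ by right translation. Thus $(\A,G,\alpha)$ is a system.

The algebra $\A$ is the crossed product of $\D$ by the coaction that the labels define, and Proposition \ref{corner} below rests on a form of the duality theorems in \cite{CohMon84,Kat84}. We give direct proofs.

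\begin{lemma}\label{not semisimple}
The algebra $\A$ is not semisimple.
\end{lemma}

\begin{proof}
Let $f\neq0$ be supported in $V$, let $w\in W$ be non-empty, and put $a=m_wf\neq0$. For $v\in W$ and $f'\in C_0(G)$ we have
\[
a\,(m_vf')\,a=m_w\big(s_{vw}\otimes f\lambda_{g_{vw}}f\big)(\lambda_{g_w}^*f'\lambda_{g_w}).
\]
If $vw\notin W$, then $s_{vw}=0$. If $vw\in W$, then $g_{vw}\notin VV^{-1}$, and so $f\lambda_{g_{vw}}f=0$. Hence $a\A a=(0)$ and $a\in\Rad\A$.
\end{proof}

\begin{proposition}\label{corner}
Both $\A\rtimes_\alpha G$ and $\A\rtimes^r_\alpha G$ are semisimple.
\end{proposition}

\begin{proof}
Let $\B$ be either crossed product and write $\K=\K(L^2(G))$. By the Stone--von Neumann theorem \cite[Section 4.4]{Wil07}, the map $F\mapsto\int F(t)\rho_t\,dt$ identifies the crossed product of $C_0(G)$ by right translation with $\K$. So the inclusion $C_0(G)\subseteq\A$ induces a $*$-homomorphism $j\colon\K\to\B$. It is non-zero, and hence isometric.

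Each $m_w$ is a contractive multiplier of every $\ca$-cover of $\A$ \cite[Section 2.6]{BleLeM04}, and thus of the corresponding $\ca$-crossed products. Since $m_w$ is fixed by $\alpha$, it acts on $C_c(G,\A)$ by pointwise multiplication on either side. As $\lambda$ commutes with $\rho$, relation \eqref{eq:m} gives
\[
j(k)m_w=m_w\,j(\lambda_{g_w}^*k\lambda_{g_w}),\qquad k\in\K.
\]
Define $[w,k]=m_w\,j(\lambda_{g_w}^*k)\in\B$. These elements span a dense subspace of $\B$, and
\begin{equation}\label{eq:bracket}
[v,k]\,[w,k']=m_{vw}\,j(\lambda_{g_w}^*\lambda_{g_v}^*kk')=[vw,kk'].
\end{equation}
In particular $j(\K)$ contains a bounded approximate identity for $\B$.

Fix a rank one projection $p\in\K$. By \eqref{eq:bracket}, the map $w\mapsto[w,p]$ defines a homomorphism from $\cP$ onto a dense subalgebra of the corner $j(p)\B j(p)$. We claim that
\[
\Big\Vert\sum_wc_ww\Big\Vert:=\Big\Vert\sum_wc_w[w,p]\Big\Vert_\B
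\]
is a regular norm on $\cP$.

The upper estimate holds because $\nor{[w,p]}\le1$. The diagonal unitary of $\F$ that implements $\gamma_{k,z}$ also implements an automorphism of $\A$. This automorphism commutes with $\alpha$ and multiplies $m_wf$ by $z^{n_k(w)}$. It therefore induces an isometric automorphism of $\B$ that multiplies $[w,p]$ by $z^{n_k(w)}$, so $\gamma_{k,z}$ is isometric.

It is enough to check the lower estimate in the reduced norm. In the regular representation on $\F\otimes L^2(G)\otimes L^2(G)$ the multiplier $m_w$ acts as $s_w\otimes\lambda_{g_w}\otimes1$. The element $j(k)$ acts as $1\otimes j_0(k)$, where $j_0$ is a faithful representation of $\K$. Hence $[w,p]$ acts as $s_w\otimes T_w$ with $\nor{T_w}=1$. The entry of $\sum_wc_ws_w\otimes T_w$ in row $v$ and column $\emptyset$ is $c_vT_v$, so the norm of the sum is at least $|c_v|$. This proves the claim.

By Proposition \ref{dixon} the corner $j(p)\B j(p)$ is semisimple. Let $x\in\Rad\B$. For $k\in p\K$ and $k'\in\K p$, the element $j(k)xj(k')$ lies in the radical of the corner by (R2), and so it is zero. Since $\K p\K$ spans a dense subspace of $\K$, we get $j(\K)xj(\K)=(0)$. Thus $x=0$.
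\end{proof}

Proposition \ref{compact}, Lemma \ref{not semisimple} and Proposition \ref{corner} give the answer for descent.

\begin{theorem}\label{descent theorem}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ satisfies descent for the full crossed product,
\item $G$ satisfies descent for the reduced crossed product,
\item $G$ is compact.
\end{enumerate}
\end{theorem}

\section{Passing from the algebra to the crossed product}\label{ascent}

We now label the letters by representations.

\begin{lemma}\label{no fixed points}
Let $H$ be an infinite compact group. For a suitable choice of the spaces $H_k$ there is a system $(\D,H,\beta)$, with $\D$ as in Example \ref{fock}, such that $\D_0$ is invariant and contains no non-zero fixed point.
\end{lemma}

\begin{proof}
We choose irreducible unitary representations $\pi_k$ of $H$ on spaces $H_k$ by induction. We write $\pi_w$ for the tensor product representation on $H_w$, with $\pi_\emptyset$ the trivial one.

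Suppose that $\pi_1,\dots,\pi_{k-1}$ have been chosen. Only finitely many irreducible representations occur in the $\pi_u\otimes\pi_v$ with $u,v\in W_{k-1}$. By the Peter--Weyl theorem $H$ has infinitely many inequivalent irreducible representations, so we can choose $\pi_k$ such that its conjugate occurs in none of these. Then no $\pi_{ukv}$ has a non-zero invariant vector. By \eqref{eq:words}, the same is true of $\pi_w$ for every non-empty $w\in W$.

Conjugation by $\bigoplus_w\pi_w(h)$ on $\F$ defines an action $\beta$ on $\D$, with $\beta_h(\xi)=\pi_w(h)\xi$ for $\xi\in H_w$. It is point-norm continuous. The contraction $\int_H\beta_h\,dh$ vanishes on $H_w$ for all $w\neq\emptyset$, and hence on $\D_0$.
\end{proof}

The failure of ascent for $\bbR$ is known \cite{KatRam18}. We include a short argument, since we need it in the following form.

\begin{lemma}\label{square zero}
Let $H$ be $\bbR$ or an infinite compact group. Then there are a system $(\D,H,\beta)$, with $\D$ unital and semisimple, and a non-zero $x\in\D\rtimes_\beta H$ such that $x(\D\rtimes_\beta H)x=(0)$.
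\end{lemma}

\begin{proof}
Let $H$ be compact and take the system of Lemma \ref{no fixed points}. Write $E=\int_H\beta_h\,dh$ and $u(\psi)=\int_H\psi(h)u_h\,dh$ for $\psi\in C(H)$. The projection $p=u(1)$ satisfies $pcp=E(c)p$ for $c\in\D$. Let $x=dp$ with $0\neq d\in\D_0$. This is the constant function $d$ on $H$, so it is not zero. For $\psi\in C(H)$ we have $u(\psi)dp=d'p$, where $d'=\int_H\psi(h)\beta_h(d)\,dh\in\D_0$. Hence
\[
x\,cu(\psi)\,x=d\,p\,cd'\,p=d\,E(cd')\,p=0,\qquad c\in\D.
\]
The elements $cu(\psi)$ span a dense subspace of the crossed product, so $x$ is as required.

For $H=\bbR$ let $\D\subseteq C(\bbT)$ be the disc algebra, with $\beta_t(z)=e^{it}z$. Identify $\ca(\bbR)\subseteq\D\rtimes_\beta\bbR$ with $C_0(\bbR)$, so that $\phi z^n=z^n\phi(\cdot+n)$ for $\phi\in C_0(\bbR)$. Let $x=z\phi$, where $\phi\neq0$ is supported in $[0,1/2]$. For $n\ge0$ and $\psi\in C_0(\bbR)$ we get
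\[
x\,z^n\psi\,x=z^{n+2}\,\phi(\cdot+n+1)\,\psi(\cdot+1)\,\phi=0,
\]
and again the proof is completed by density.
\end{proof}

In order to reach larger groups we use induced systems. Let $H$ be a closed subgroup of $G$ and let $\beta$ be an action of $H$ on a $\ca$-algebra $\C$. Recall that $\Ind\C$ consists of the continuous functions $f\colon G\to\C$ such that $f(sh)=\beta_h^{-1}(f(s))$ for $h\in H$ and $sH\mapsto\nor{f(s)}$ vanishes at infinity on $G/H$. The group $G$ acts on it by $(\alpha_tf)(s)=f(t^{-1}s)$. We need two results.

\begin{enumerate}
\item[(I1)] The space $C_c(G,\C)$ completes to an imprimitivity bimodule $X$ between $\Ind\C\rtimes_\alpha G$ and $\C\rtimes_\beta H$ (Green \cite{Gre78}; see \cite[Corollary 4.17]{Wil07}). We suppress positive scalar factors in the integrands, which come from the modular functions. The operations are then
\begin{align*}
(F\xi)(s)&=\int_GF(t)(s)\,\xi(t^{-1}s)\,dt,\\
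(\xi b)(s)&=\int_H\beta_h\big(\xi(sh)b(h^{-1})\big)\,dh,\\
\sca{\xi,\eta}_L(t)(s)&=\int_H\beta_h\big(\xi(sh)\eta(t^{-1}sh)^*\big)\,dh,\\
\sca{\xi,\eta}_R(h)&=\int_G\xi(s)^*\beta_h(\eta(sh))\,ds.
\end{align*}
\item[(I2)] Suppose that $G$ acts on a $\ca$-algebra that contains $C_0(G/H)$ equivariantly, as a central and non-degenerate subalgebra. Then the action is induced from $H$ \cite{Ech90}. If moreover $H$ is amenable, then its full and reduced crossed products coincide \cite{QuiSpi92}.
\end{enumerate}

\begin{proposition}\label{induction}
Let $H$ be a closed amenable subgroup of $G$. Suppose that $(\D,H,\beta)$ is a system with $\D$ unital and semisimple, and that $x(\D\rtimes_\beta H)x=(0)$ for some non-zero $x\in\D\rtimes_\beta H$. Then $G$ fails ascent for both crossed products.
\end{proposition}

\begin{proof}
Let $\C=\cmax(\D)$, and let $\A$ be the closed subalgebra of $\Ind\C$ formed by the functions with values in $\D$. It is $\alpha$-invariant. It contains $C_0(G/H)$, and hence a contractive approximate identity.

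First we show that $\A$ is semisimple. Let $d\in\D$ and $\varepsilon>0$. Choose $0\le\eta\in C_c(G)$ with $\int_H\eta(h)\,dh=1$, such that $\nor{\beta_h(d)-d}\le\varepsilon$ whenever $h\in H$ and $\eta(h)\neq0$. The function
\[
f(s)=\Big(\max\Big\{1,\int_H\eta(sh)\,dh\Big\}\Big)^{-1}\int_H\eta(sh)\beta_h(d)\,dh
\]
belongs to $\A$, and satisfies $\nor{f}\le\nor{d}$ and $\nor{f(e)-d}\le\varepsilon$. By successive approximation, evaluation at $e$ maps $\A$ onto $\D$. After composing with $\alpha$, the same holds for evaluation at any point. By (R3) every element of $\Rad\A$ vanishes everywhere.

Next, $C_0(G/H)$ is a selfadjoint subalgebra that commutes with $\A$, so it is central in $\cmax(\A)$. It is also non-degenerate there. Thus (I2) applies to both $\cmax(\A)$ and $\Ind\C$. It follows that the full and the reduced crossed products of $\A$ both equal the closure $\B$ of $C_c(G,\A)$ in $\Ind\C\rtimes_\alpha G$.

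Let $Y$ be the closure of $C_c(G,\D)$ in $X$, and regard $C_c(G)$ as a subspace of $Y$. The formulas in (I1) show that, for every $\eta\in C_c(G)$,
\[
\B Y\subseteq Y,\quad Y(\D\rtimes_\beta H)\subseteq Y,\quad \sca{Y,\eta}_L\subseteq\B,\quad \sca{\eta,Y}_R\subseteq\D\rtimes_\beta H.
\]
For $\eta,\eta'\in C_c(G)$ put $y=\sca{\eta x,\eta'}_L\in\B$. Then for all $b\in\B$,
\[
yby=\sca{y(b\eta x),\eta'}_L=\big\langle\eta\,x\sca{\eta',b\eta}_Rx,\ \eta'\big\rangle_L=0.
\]
So $y\in\Rad\B$, and it remains to see that $y\neq0$ for some $\eta,\eta'$. Otherwise
\[
\sca{\zeta,\eta}_R\,x\,\sca{\eta',\zeta'}_R=\sca{\zeta,y\zeta'}_R=0\qquad\text{for all }\eta,\eta',\zeta,\zeta'\in C_c(G).
\]
By (I1) applied to the algebra $\bbC$, the inner products of scalar functions span a dense subspace of $\ca(H)$. Since $\ca(H)$ contains an approximate identity for $\C\rtimes_\beta H$, this would give $x=0$.
\end{proof}

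\begin{theorem}\label{non-discrete}
A non-discrete locally compact group fails ascent for both crossed products.
\end{theorem}

\begin{proof}
By Lemma \ref{square zero} and Proposition \ref{induction}, it suffices to find a closed subgroup of $G$ that is either infinite and compact, or isomorphic to $\bbR$.

If $G$ is totally disconnected, then it has a compact open subgroup by van Dantzig's theorem. This subgroup is infinite because $G$ is not discrete. Otherwise the identity component $G_0$ is infinite. By the structure theorem for connected locally compact groups \cite[Section 4.13]{MonZip55}, it is homeomorphic to the product of a compact subgroup and finitely many closed subgroups isomorphic to $\bbR$. So either $G_0$ is compact or it contains a closed copy of $\bbR$.
\end{proof}

We are left with discrete groups. Here the two crossed products behave differently.

\begin{proposition}\label{non-amenable}
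A non-amenable discrete group fails ascent for the full crossed product.
\end{proposition}

\begin{proof}
Let $G$ act by left translation on $\C=c_0(G)+\bbC1$, and entrywise on
\[
\A=\begin{bmatrix}\C&\C\\ c_0(G)&\C\end{bmatrix}\subseteq M_2(\C).
\]
The evaluations at the points of $G$ map $\A$ onto $M_2(\bbC)$ and separate its elements. Hence $\A$ is semisimple.

Let $\N$ be the kernel of the quotient map $\C\rtimes G\to\C\rtimes^rG$. Evaluation at infinity shows that the canonical map $\ca(G)\to\C\rtimes G$ is injective, whereas the $u_g$ generate $\ca_r(G)$ in $\C\rtimes^rG$. Since $G$ is not amenable, $\N\neq(0)$. The ideal $c_0(G)\rtimes G\simeq\K(\ell^2(G))$ is simple and is not contained in $\N$. So it meets $\N$ trivially, and $\N c_0(G)=(0)$.

The diagonal embedding of $\C$ in $\A$ induces a homomorphism $j\colon\C\rtimes G\to\A\rtimes G$. Its range commutes with the matrix unit $e_{12}\in\A$. Let $x=j(n)e_{12}$ with $0\neq n\in\N$. Then $x\neq0$, since the canonical map $\A\rtimes G\to M_2(\C\rtimes G)$ sends $x$ to $n\otimes e_{12}$. For $a=[a_{ij}]\in\A$ and $g\in G$ we have $e_{12}ae_{12}=a_{21}e_{12}$, and so
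\[
x\,au_g\,x=j(n\,a_{21}u_g\,n)\,e_{12}=0.
\]
Thus $x\in\Rad(\A\rtimes G)$.
\end{proof}

For the positive result, let $G$ be discrete and let $N$ be a subgroup. We identify $\A\rtimes^r_\alpha N$ with the closed span of the $au_g$, $g\in N$, in $\A\rtimes^r_\alpha G$. We write $E_N$ for the contractive projection onto it that deletes the Fourier coefficients outside $N$.

We use a theorem of Cohen and Montgomery \cite[Theorem 4.4]{CohMon84}: if a unital ring is graded by a finite group whose order is invertible in the ring, then its Jacobson radical is a graded ideal. The abelian case of the next lemma is the argument with the dual action that underlies \cite[Theorem 6.2]{KatRam19}.

\begin{lemma}\label{expectation}
Let $(\A,G,\alpha)$ be a system with $G$ discrete. Let $N$ be a normal subgroup such that $G/N$ is abelian or residually finite. Then
\[
E_N\big(\Rad(\A\rtimes^r_\alpha G)\big)\subseteq\Rad(\A\rtimes^r_\alpha N).
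\]
\end{lemma}

\begin{proof}
Write $\B=\A\rtimes^r_\alpha G$. By (R2) it suffices to show that $E_N(\Rad\B)\subseteq\Rad\B$.

If $G/N$ is abelian, then $E_N$ is the average of the automorphisms $au_g\mapsto\chi(gN)au_g$ over the characters $\chi$ of $G/N$. The claim follows, because the radical is closed and invariant under automorphisms.

If $G/N$ is finite, then the unitization of $\B$ is graded by $G/N$, and $E_N$ is the restriction to $\B$ of the projection onto the identity component. The claim follows from the theorem of Cohen and Montgomery.

Finally, let $G/N$ be residually finite. The normal subgroups $N_i\supseteq N$ of finite index in $G$ form a downward directed family with intersection $N$. We have $E_{N_i}(x)\to E_N(x)$ when $x$ is finitely supported, and hence for all $x\in\B$. If $x\in\Rad\B$, then every $E_{N_i}(x)$ is in $\Rad\B$, and so is the limit.
\end{proof}

\begin{theorem}\label{discrete}
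Let $G$ be a discrete group with a finite subnormal series whose factors are abelian or residually finite. Then for every system $(\A,G,\alpha)$, the Fourier coefficients of the elements of $\Rad(\A\rtimes^r_\alpha G)$ lie in $\Rad\A$. In particular, $G$ satisfies ascent for the reduced crossed product.
\end{theorem}

\begin{proof}
By applying Lemma \ref{expectation} along the series we see that $E_{\{e\}}$ maps the radical into $\Rad\A$. If $x$ is in the radical, then so is $xu_g^*$ for every $g\in G$, by (R1). Hence the Fourier coefficient $E_{\{e\}}(xu_g^*)$ is in $\Rad\A$. The last assertion follows since an element of the reduced crossed product is determined by its Fourier coefficients.
\end{proof}

\section{An overview}\label{overview}

We now put the previous two sections together. The first statement holds for all groups.

\begin{theorem}
Let $G$ be a locally compact group, and consider either the full or the reduced crossed product. The following are equivalent:
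\begin{enumerate}
\item for every system $(\A,G,\alpha)$, the algebra $\A$ is semisimple if and only if the crossed product is semisimple,
\item $G$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $G$ is compact by Theorem \ref{descent theorem} and discrete by Theorem \ref{non-discrete}. The converse follows from Proposition \ref{compact} and Theorem \ref{discrete}, since finite groups are amenable.
\end{proof}

\begin{theorem}\label{ascent theorem}
Let $G$ be a locally compact group. If $G$ is discrete, assume that it has a finite subnormal series with abelian or residually finite factors. Then:
\begin{enumerate}
\item $G$ satisfies ascent for the reduced crossed product if and only if it is discrete,
\item $G$ satisfies ascent for the full crossed product if and only if it is discrete and amenable.
\end{enumerate}
The conditions are necessary without the assumption.
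\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{non-discrete} and Proposition \ref{non-amenable}. Sufficiency is Theorem \ref{discrete}, together with the equality of the two crossed products for amenable groups.
\end{proof}

The assumption holds for all virtually solvable groups and all residually finite groups. By Malcev's theorem the latter include the finitely generated linear groups. In particular, the two sufficient conditions of Katsoulis and Ramsey are sharp: an abelian group satisfies ascent only when it is discrete, and descent only when it is compact.

\begin{remark}
All the counterexamples can be taken to be unital. Indeed, let $\A^1$ be the unitization of a non-unital $\A$, and recall that $\cmax(\A^1)=\cmax(\A)^1$. Then $\A^1\rtimes_\alpha G$ is a split extension of the semisimple algebra $\ca(G)$ by the ideal $\A\rtimes_\alpha G$. By (R2) and (R3) the two crossed products have the same radical, as do $\A^1$ and $\A$. The same applies to the reduced crossed products, with $\ca_r(G)$ in place of $\ca(G)$.
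\end{remark}

Lemma \ref{no fixed points} also settles the corresponding question for the fixed point algebra $\A^G$.

\begin{corollary}
Let $G$ be a compact group. Then $\A^G$ is semisimple for every system $(\A,G,\alpha)$ with $\A$ semisimple if and only if $G$ is finite.
\end{corollary}

\begin{proof}
Let $G$ be finite and put $p=|G|^{-1}\sum_gu_g$. Then $\A^G\simeq p(\A\rtimes_\alpha G)p$. The crossed product is semisimple by Theorem \ref{discrete}, and a corner of a semisimple algebra is semisimple.

Let $G$ be infinite. Take the system of Lemma \ref{no fixed points}, and let $G$ act entrywise on
\[
\A=\begin{bmatrix}\D&\D\\ \D_0&\D\end{bmatrix}.
\]
Then $\A^G$ is the algebra of upper triangular $2\times2$ scalar matrices, which is not semisimple. On the other hand $M_2(\D_0)$ is a semisimple ideal of $\A$, so $(\Rad\A)M_2(\D_0)=(0)$ by (R2). Suppose that $c\in\D$ satisfies $c\D_0=(0)$. In the notation of Proposition \ref{dixon} we have
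\[
Q_w(c)\otimes e_k=Q_{wk}(ce_k)=0\qquad\text{for all }k\ge1\text{ and }w\in W_{k-1}.
\]
Thus $P_k(c)=0$ for all $k$, and $c=0$. Hence $\Rad\A=(0)$.
\end{proof}

\begin{question}
The proof of Theorem \ref{discrete} needs finite or abelian quotients, and it says nothing about infinite simple groups. It is the only place where a restriction on the group enters. So the following is all that remains of the problem.

\begin{quote}
Is $\A\rtimes^r_\alpha G$ semisimple whenever $\A$ is semisimple and $G$ is discrete?
\end{quote}

We do not know the answer even for the group of finitely supported even permutations of a countably infinite set. A positive answer for amenable groups would remove the assumption from part (2) of Theorem \ref{ascent theorem}.
\end{question}

\begin{thebibliography}{99}

\bibitem{BleLeM04} D.~P.~Blecher and C.~Le~Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

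\bibitem{CohMon84} M.~Cohen and S.~Montgomery, \emph{Group-graded rings, smash products, and group actions}, Trans. Amer. Math. Soc. \textbf{282} (1984), 237--258.

\bibitem{Dal00} H.~G.~Dales, \emph{Banach algebras and automatic continuity}, Oxford University Press, 2000.

\bibitem{Dix77} P.~G.~Dixon, \emph{A Jacobson-semisimple Banach algebra with a dense nil subalgebra}, Colloq. Math. \textbf{37} (1977), 81--82.

\bibitem{Don93} A.~P.~Donsig, \emph{Semisimple triangular AF algebras}, J. Funct. Anal. \textbf{111} (1993), 323--349.

\bibitem{DKM01} A.~P.~Donsig, A.~Katavolos and A.~Manoussos, \emph{The Jacobson radical for analytic crossed products}, J. Funct. Anal. \textbf{187} (2001), 129--145.

\bibitem{Ech90} S.~Echterhoff, \emph{On induced covariant systems}, Proc. Amer. Math. Soc. \textbf{108} (1990), 703--706.

\bibitem{Gre78} P.~Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978), 191--250.

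\bibitem{Kat84} Y.~Katayama, \emph{Takesaki's duality for a non-degenerate co-action}, Math. Scand. \textbf{55} (1984), 141--151.

\bibitem{KatRam19} E.~G.~Katsoulis and C.~Ramsey, \emph{Crossed products of operator algebras}, Mem. Amer. Math. Soc. \textbf{258} (2019), no.~1240; arXiv:1512.08162.

\bibitem{KatRam18} E.~G.~Katsoulis and C.~Ramsey, \emph{Crossed products of operator algebras: applications of Takai duality}, J. Funct. Anal. \textbf{275} (2018), 1173--1207; arXiv:1705.08729.

\bibitem{MonZip55} D.~Montgomery and L.~Zippin, \emph{Topological transformation groups}, Interscience, 1955.

\bibitem{Muh83} P.~S.~Muhly, \emph{Radicals, crossed products, and flows}, Ann. Polon. Math. \textbf{43} (1983), 35--42.

\bibitem{Pet84} J.~Peters, \emph{Semi-crossed products of $\ca$-algebras}, J. Funct. Anal. \textbf{59} (1984), 498--534.

\bibitem{QuiSpi92} J.~C.~Quigg and J.~Spielberg, \emph{Regularity and hyporegularity in $\ca$-dynamical systems}, Houston J. Math. \textbf{18} (1992), 139--152.

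\bibitem{Wil07} D.~P.~Williams, \emph{Crossed products of $\ca$-algebras}, Math. Surveys Monogr. \textbf{134}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
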